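# Stable gaps, Maxwell fronts and collapsed snaking at the Turing line of the simplified Gilad–Meron model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collapsed snaking of vegetation spots in the simplified Gilad–Meron model has been found by numerical continuation. We prove that it occurs when the diffusion ratio $\delta$ is small, for all values of the uptake and shading parameters and every root-to-shoot ratio $\eta\ge3$. We locate an explicit point of the precipitation–evaporation plane at which the Maxwell curve approaches the Turing line. At lower evaporation there are stable gaps, whose width diverges at this point. In a window of size $O(\delta)$ near it there are a stable front with an oscillatory tail and a snaking branch with infinitely many stable spots. We determine the folds and the stability of all sufficiently wide spots on this branch.

> A boundary between bare soil and vegetation can lock to its mirror image when the biomass behind it oscillates in space. When seeds spread much more slowly than water, such oscillations are confined to a narrow parameter range in which the usual separation of scales fails. We show that in this range the boundary is governed by a convex minimization problem, which gives both its existence and its stability.

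## I. Introduction

Localized structures (LSs) in dissipative media often arise from two locked fronts [1]. Fronts between a uniform state and a periodic pattern lead to standard homoclinic snaking [2]. Fronts between two uniform states, one of which is approached in an oscillatory way, lead to collapsed snaking: the branch of LSs winds into the Maxwell point, where a single front is stationary [3].

Both mechanisms appear in dryland models [4,5], and they meet in tristable regimes [4,6]. Al Saadi and Parra-Rivas [7] studied this meeting in the simplified Gilad–Meron (GM) model [8,9]. They found snaking gaps at low evaporation and collapsed snaking of spots at high evaporation, with a transition near the end of the Maxwell curve. Their results are numerical and concern one choice of the uptake, shading and root parameters.

The rigorous theory of collapsed snaking [3] assumes a nondegenerate front with an oscillatory tail. Computer-assisted proofs of standard snaking exist for other equations [10]. Singular perturbation theory gives fronts, spots and gaps in related dryland models [11,12]. It also gives fronts in the GM model [13], where stability in one dimension is assumed. In that approach the background lies on a normally hyperbolic slow manifold. Its spatial eigenvalues are then real, so the tails do not oscillate. The loss of normal hyperbolicity near a Turing point is analyzed in [14,15], with emphasis on spatial canards and periodic patterns.

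Here we construct fronts and gaps whose background lies in this non-hyperbolic zone, prove their stability, and deduce collapsed snaking. No hypothesis on the existence, transversality or spectrum of a front is made, and no computer is used. To our knowledge this is the first proof of collapsed snaking in the GM model. We borrow the inner scaling and its polynomial solution from [14], and the treatment of the sharp layer from [16,17]. Our energy weight is a local version of the skew-gradient structure of [18]. The new steps are the solution of the inner connection problem and a linear estimate that is uniform through the non-hyperbolic zone.

Section II states the model. Section III treats the homogeneous states and the limiting spatial problems. Section IV states and proves the theorem, and Sec. V discusses its scope.

## II. The Gilad–Meron model

The biomass $b$ and soil water $w$ satisfy, for $x\in\mathbb R$,

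$$
b_t=\delta^2b_{xx}+f(b,w),\qquad w_t=w_{xx}+p-w\,h(b),\tag{1}
$$

where

$$
f=b\,(wg(b)-1),\qquad g=(1+\eta b)^2(1-b),\qquad h=\frac{n}{1+\rho b}+\alpha b(1+\eta b)^2 .
$$

We fix $\alpha>0$, $\rho\ge0$ and $\eta>1/2$, and vary the precipitation $p$ and the evaporation $n$. The values in [7] are $(\alpha,\rho,\eta)=(0.5,1,3.5)$.

Write $U=(b,w)$, let $\mathcal F(U)$ be the right side of (1), and let $\mathcal L$ be its linearization. We call a steady state *stable* if the spectrum of $\mathcal L$ lies in $\operatorname{Re}\lambda<0$, apart from an algebraically simple eigenvalue $0$ due to translation. This implies nonlinear exponential stability up to translation [19].

## III. Preliminaries: homogeneous states, spatial dynamics and front tails

### A. Homogeneous steady states

Put $W=1/g$ and

$$
H(b)=h(b)W(b)=\frac{\alpha b}{1-b}+\frac{nW(b)}{1+\rho b}.
$$

The bare soil (BS) state is $(0,p/n)$. A uniform vegetation (UV) state is $(b_u,W(b_u))$ with $H(b_u)=p$. The function $W$ has a nondegenerate minimum, the *turning point*, at

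$$
b_*=\frac{2\eta-1}{3\eta},\qquad w_*=W(b_*)=\frac{27\eta}{4(1+\eta)^3}.
$$

UV lies at the turning point when $p=p_0(n):=H(b_*)$. We have $p_0(n)<n$ exactly when $n$ exceeds a number $n_b>0$.

### B. Linear stability

BS is linearly stable for $p<n$. At the turning point put $A_1=f_w>0$, $A_2=-f_{bb}/2>0$ and $A_3=H'(b_*)=w_*h'(b_*)$. Lemma 1 shows that $A_3>0$ in the range we use. Define $k,c_b,A$ and the parameter $\nu$ by

$$
k=\sqrt{A_1A_3},\qquad c_b=k/A_2,\qquad A=A_3c_b,\qquad p=p_0(n)+\delta A\nu .\tag{2}
$$

For bounded $\nu$ there is a UV state with $b_u=b_*+\delta c_b\nu+O(\delta^2)$. At wavenumber $\sqrt{u/\delta}$, its dispersion matrix has negative trace and determinant

$$
u^2+2k\nu u+k^2+O(\delta)(1+u).
$$

Thus the Turing line is $\nu=-1+O(\delta)$, and UV is stable above it. For fixed $|\nu|<1$, its spatial eigenvalues are $\pm\kappa\pm i\omega$, where

$$
\kappa+i\omega=\sqrt{k/\delta}\,\Big(\sqrt{\tfrac{1+\nu}2}+i\sqrt{\tfrac{1-\nu}2}+o(1)\Big).\tag{3}
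$$

For fixed $\nu>1$ they are real.

### C. Spatial dynamics and the organizing point

The equal-area condition $\int_0^bs^2g'(s)\,ds=0$ reads

$$
18\eta^2b^2-15\eta(\eta-2)b-10(2\eta-1)=0 .
$$

Its positive root $b_M$ satisfies $b_*<b_M<(5\eta-1)/(6\eta)$. The value $g(b_M)$ is a weighted mean of the unimodal function $g$ over $[0,b_M]$. Hence $w_M=W(b_M)$ lies in $(w_*,1)$.

The layer equation $Q''+f(Q,w_M)=0$ therefore has an increasing solution $Q(\xi)$ from $0$ to $b_M$. We fix its translate by $\int\xi\,Qg(Q)Q'\,d\xi=0$, and put

$$
I=\int Q'^2d\xi,\qquad J=\int_0^{b_M}sg(s)\,ds .
$$

On the vegetated side of the layer, the slow equation is $W(b)''=H(b)-p$. Its orbit at the energy level of the turning point has $w'^2=S(b)$, with $S$ given below. On the bare side, $w''=nw-p$, so at the layer $w'=-T(p-nw)/\sqrt n$. Here $T=1$ for a front and $T=\tanh(\sqrt n\,\ell)$ for a gap of half-width $\ell$. The slope mismatch for a front is $\Gamma$, where

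$$
S(b)=2\int_{b_*}^b(H(s)-p)W'(s)\,ds,\qquad \Gamma(p,n)=\frac{p-nw_M}{\sqrt n}-\sqrt{S(b_M)} .\tag{4}
$$

**Lemma 1.** *Let $p=p_0(n)$. Among the $n$ with $p>nw_M$, the function $\Gamma$ has exactly one zero $n_*$, and $\gamma:=\frac{d}{dn}\Gamma(p_0(n),n)|_{n_*}<0$. For $n\le n_*$, both $H'$ and $h'$ are positive on $[b_*,b_M]$. For $n<n_*$,*

$$
T(n):=\frac{\sqrt{nS(b_M)}}{p-nw_M}\in(0,1).
$$

*If $\eta\ge3$, then $n_b<n_*$ for all $\alpha$ and $\rho$.*

*Proof.* Put $a=\alpha/n$ and $P=p/n=ab_*/(1-b_*)+w_*/(1+\rho b_*)$. If $P\ge w_M$, then $a/(1-b_*)>\rho w_M/(1+\rho b_*)$. So on $[b_*,b_M]$,

$$
\frac{H'}n\ge \frac{a}{(1-b)^2}-\frac{\rho W}{(1+\rho b)^2}>0 .
$$

Hence $S(b_M)>0$ and $h'(b_*)>0$. Since $h$ is convex, $h'>0$ on the whole interval.

The function $(P-w_M)^2-S(b_M)/n$ is a convex quadratic in $a$, and it is negative where $P=w_M$. It therefore has exactly one root with $P>w_M$. This root is simple, and the function is positive beyond it. This proves the claims about $n_*$, $\gamma$ and $T$.

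Now let $\eta\ge3$. The upper bound on $b_M$ gives $w_M\le\frac{32}{25}w_*\le0.405$ and $\Delta:=w_M-w_*<0.09$. It also gives $b/(1-b)\le\frac{14}5\,b_*/(1-b_*)$ on $[b_*,b_M]$. Hence $S(b_M)/n\le3.6P\Delta+\Delta^2$. For $P\ge1$ this is less than $0.34P^2<(P-w_M)^2$. So $P<1$ at $n_*$. ∎

### D. The oscillatory tail

Near a position $x_f$, put $X=(x-x_f)\sqrt{k/\delta}$ and $b=b_*+\delta c_bB$, with $B=\nu+Y'(X)$. To leading order, the steady equations become

$$
\mathcal N(Y):=Y''''-(B^2)'+Y=0 .\tag{5}
$$

This has the solution $Y_0=X^3/36+\nu X/2$, which matches the slow orbit. We must connect $Y_0$ at $-\infty$ to $0$ at $+\infty$. Write $X_-=\max(-X,0)$.

**Lemma 2.** *Let $\bar\nu\in[-\frac12,1]$ and $\varepsilon>0$. There are $R>0$ and smooth functions $Y_R$, depending continuously on $\nu$ near $\bar\nu$, which equal $Y_0$ for $X\le-2R$ and $0$ for $X\ge2R$. With $B_R=\nu+Y_R'$, they satisfy*

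$$
\|\mathcal N(Y_R)\|_{L^2}\le\varepsilon,\qquad B_R\ge-0.9,\qquad B_R\ge X_-^2/12-C,
$$

*where $C$ is independent of $\varepsilon$.*

*Proof.* We first solve (5) exactly at $\nu=\bar\nu$.

*Variational problem.* Put $\kappa_0=\sqrt{(1+\nu)/2}$. Let $X_0=0$ if $\nu\ge0$, and $X_0=-\sqrt{-6\nu}$ otherwise. Let $\bar Y$ be the $C^1$ function that equals $Y_0$ for $X\le X_0$ and solves $\bar Y''+2\kappa_0\bar Y'+\bar Y=0$ for $X>X_0$. On the latter interval $\bar Y$ solves the linear part of (5).

Put $\bar B=\nu+\bar Y'$, and let $\mathcal H$ be the space with squared norm $\int y''^2+(1+X_-^2)y'^2+y^2$. For $Y=\bar Y+y$, Eq. (5) is the Euler–Lagrange equation of

$$
\Phi(y)=\int\Big(\tfrac12y''^2+\bar By'^2+\tfrac13y'^3+\tfrac12y^2\Big)+r_0y(X_0)+r_1y'(X_0)+\int_{X_0}^\infty\bar Y'^2y' .
$$

Here $r_0=[\bar Y''']+\bar Y'(X_0)^2$ and $r_1=-[\bar Y'']$, with brackets denoting jumps at $X_0$. Set

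$$
e=\sqrt{r_0^2+r_1^2}+\int_{X_0}^\infty\bar Y'^2 .
$$

The last integral equals $(\bar Y^2+\bar Y'^2)(X_0)/(4\kappa_0)$.

*Bounds for $\nu<0$.* Write $s=|X_0|\le\sqrt3$. Then $\bar Y(X_0)=s^3/18$ and $\bar Y'(X_0)=0$. Moreover,

$$
|r_1|=\frac{s(3-s^2)}{18}\le\frac19,\qquad |r_0|=\Big|\frac{s^3\sqrt{2-s^2/3}}{18}-\frac16\Big|\le\frac16,\qquad \int_{X_0}^\infty\bar Y'^2\le\frac1{24}.
$$

For $X>X_0$, the explicit solution gives $|\bar Y'|\le(\sqrt3/6)\exp(-\pi/(3\sqrt3))<0.16$. So $e<0.25$ and $\bar B\ge-0.66$.

*Bounds for $\nu\ge0$.* Here $r_1=\kappa_0\nu$ and $r_0=\nu/2+5\nu^2/4-1/6$. The integral is $\nu^2/(16\kappa_0)$, and $|\bar Y'|\le\nu/2$ for $X>0$. So $e\le1/6+2.11\nu$ and $\bar B\ge\nu/2$.

*Minimization.* Minimize $\Phi$ over the closed convex set $\{y\in\mathcal H: B=\bar B+y'\ge-0.9\}$. Since $2\int z'^2\le\int z''^2+z^2$, the functional is convex and coercive on this set. So a minimizer $y$ exists. The set contains $0$, and hence $\Phi'(y)y\le0$.

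The quadratic and cubic terms of $\Phi'(y)y$ add up to

$$
\int y''^2+(\bar B+B)y'^2+y^2\ \ge\ q:=\int y''^2-2\beta y'^2+y^2 ,
$$

with $\beta=0.78$ for $\nu<0$ and $\beta=0.45$ for $\nu\ge0$. For $j=0,2$,

$$
\frac1{2\pi}\int\frac{u^j\,du}{u^4-2\beta u^2+1}=\frac1{2\sqrt{2-2\beta}}=:C_\beta .
$$

By Cauchy–Schwarz in Fourier space, $\|y'\|_\infty\le\sqrt{C_\beta q}$, and the linear terms of $\Phi$ are at most $e\sqrt{C_\beta q}$ in modulus. Therefore $\|y'\|_\infty\le C_\beta e$.

We have $C_\beta<0.76$ in the first case and $C_\beta<0.5$ in the second. In both, $B\ge-0.85$. The constraint is thus inactive, and $Y$ is a smooth solution of (5).

*Truncation.* Write $Y=\chi_0Y_0+\tilde y$, where $\chi_0$ is a smooth step from $1$ to $0$ and $\tilde y\in\mathcal H$. Put $Y_R=\chi_0Y_0+\chi(X/R)\tilde y$, where $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$. The residual is supported in $R\le|X|\le2R$, where

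$$
|\mathcal N(Y_R)|\le C\big(|\tilde y|+(1+X_-)|\tilde y'|+|\tilde y''|+|\tilde y'''|/R\big).
$$

In $L^2$ of this set, $\tilde y''=o(1)$ and, by (5), $\tilde y''''=o(R^2)$. Interpolation gives $\tilde y'''=o(R)$. So $\mathcal N(Y_R)\to0$ in $L^2$, and $B_R\to B$ uniformly. For nearby $\nu$, keep $\tilde y$ fixed and change only $Y_0$. ∎

## IV. Bifurcation structure of gaps and spots

Put $K=w_M(h(b_M)-n)$ and

$$
M_0=\int\big[w_M(h(Q)-n)-K\mathbf 1_{\xi>0}\big]d\xi,\qquad N_0=\frac{M_0}{\gamma},\qquad N_1=-\frac{A\,\partial_p\Gamma}{\gamma}.\tag{6}
$$

The constants $N_0,N_1$ are evaluated at $(p_0(n_*),n_*)$. Since $\partial_p\Gamma>0$, we have $N_1>0$.

**Theorem.** *Assume $n_b<n_*$, which holds whenever $\eta\ge3$. Let $\bar\nu\in[-\frac12,1)$. The following hold for all small $\delta$, uniformly for $\bar\nu$ and $n$ in compact subsets of the stated ranges. All the states below are positive.*

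*(a) **Gaps.** For $n\in(n_b,n_*)$ and $p=p_0(n)+\delta A\bar\nu$, there is a stable even gap, homoclinic to UV. Its half-width is $n^{-1/2}\operatorname{artanh}T(n)+O(\delta)$. The leading term diverges logarithmically as $n\uparrow n_*$.*

*(b) **Maxwell front.** For $n=n_*+\delta(N_0+N_1\bar\nu)$, there is a value*

$$
p_M=p_0(n)+\delta A\bar\nu+O(\delta^{3/2})
$$

*at which a stable stationary front connects BS to UV.*

*(c) **Collapsed snaking.** Fix $\delta$ and $n$ as in (b). There is a smooth branch of even spots, homoclinic to BS and parametrized by their large half-width $L$, along which*

$$
p(L)=p_M+C_0e^{-2\kappa L}\cos(2\omega L+\vartheta)+O(e^{-11\kappa L/4}),\qquad C_0>0 .\tag{7}
$$

*This expansion may be differentiated twice. A spot is stable if $p'(L)>0$, and has exactly one unstable eigenvalue if $p'(L)<0$.*

It follows that the branch has infinitely many nondegenerate folds and changes stability at each one. The distances of successive folds from $p_M$ have limiting ratio $e^{-\pi\kappa/\omega}$. The branch carries infinitely many stable spots at $p_M$. As $p\to p_M$, it carries

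$$
\frac{\omega}{2\pi\kappa}\log\frac1{|p-p_M|}+O(1)
$$

stable spots.

### A. Approximate fronts and gaps

Place the layer at $x=0$ and put $\xi=x/\delta$. The domain is $\mathbb R$ for a front. For a gap it is $(-\ell,\infty)$, with a Neumann condition at $-\ell$.

Constants $c,C$ are independent of $\delta$ and $\varepsilon$. We choose a small length $d$, then $\varepsilon$, then $\delta$. All estimates hold on a neighbourhood of $(\bar\nu,n)$, so the stated uniformity follows by compactness.

**Vegetated side.** The function $\Theta=S/W'^2$ is analytic near $[b_*,b_M]$, and

$$
\Theta(b)=\frac{k^2}{3A_2}\Big(b-b_*-\frac32\delta c_b\nu\Big)+O\big((b-b_*)^2+\delta^2\big).
$$

Let $b_0$ solve $b_0''=\Theta'(b_0)/2$, starting at rest at $x_f$ from the zero of $\Theta$ near $b_*$. Then $b_0'^2=\Theta(b_0)$, so $W(b_0)''=H(b_0)-p$. For bounded $X$, we have $b_0=b_*+\delta c_b(\nu+Y_0')+O(\delta^2)$, also after differentiation in $X$.

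We can therefore choose a smooth $b_R$ that equals $b_0$ for $X\le-3R$, equals $b_u$ for $X\ge3R$, and is $b_*+\delta c_bB_R+O_\varepsilon(\delta^2)$ in $C^4(dX)$ in between. Put

$$
w_R=(1-\delta^2b_R''/b_R)\,W(b_R).
$$

The first steady equation then holds exactly. For bounded $X$,

$$
w_R=w_*+\delta^2(A_3/A_2)(B_R^2-B_R'')+O_\varepsilon(\delta^3).
$$

Substituting into the second equation gives

$$
\mathcal F(b_R,w_R)=\big(0,\,-\delta A\,\partial_X\mathcal N(Y_R)+O_\varepsilon(\delta^2)\big),\tag{8}
$$

and this vanishes for $X\ge3R$. Choose $x_f>0$ so that $w_R(0)=w_M+\delta\tau$, where $|\tau|\le\delta^{1/2}$ is a free parameter.

**Bare side.** Let $w_L-p/n$ be a multiple of $e^{\sqrt nx}$ for a front, or of $\cosh\sqrt n(x+\ell)$ for a gap. Let $Z(\xi)$ solve $Z''=w_M(h(Q)-n)$ and decay at $-\infty$. At $+\infty$, it approaches a polynomial $\Pi=K\xi^2/2+M_0\xi+M_1$ exponentially. At $x=0$ we require

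$$
w_R-w_L=\delta^2M_1,\qquad w_R'-w_L'=\delta M_0 .
$$

The first condition fixes the multiple. The second becomes

$$
\frac{T(p-nw)}{\sqrt n}-\sqrt{S(b)}=\delta M_0+O(\delta^2),\qquad w=W(b)=w_M+\delta\tau .\tag{9}
$$

For a gap we solve (9) for $T$, and hence for $\ell$. For a front, $T=1$ and we solve for $p$. Lemma 1 and the implicit function theorem give the values stated in (a) and (b), continuously in $\tau$.

**Layer.** With $\theta=Q/b_M$, set

$$
b^a=\theta b_R+\delta b_1(\xi),\qquad w^a=w_L+\theta(w_R-w_L)+\delta^2(Z-\theta\Pi).\tag{10}
$$

Let $L_Q=\partial_\xi^2+f_b(Q,w_M)$. At order $\delta$, the first equation has residual $L_Qb_1+r$, where

$$
r=L_Q\Big[\theta\Big(\frac{\tau}{W'(b_M)}+b_0'(0)\xi\Big)\Big]+Qg(Q)\big(\tau+W'(b_M)b_0'(0)\xi\big).
$$

This function decays exponentially, and $\int rQ'=\tau J$ by the normalization of $Q$. So we can choose an exponentially decaying $b_1$ with $L_Qb_1+r=(\tau J/I)Q'$.

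In the second equation, $w_R-w_L=\delta^2\Pi+O(\delta^3(1+|\xi|^3))$. The equation for $Z$ therefore cancels the terms of order one. What remains is $\theta$ times the residual (8), plus $O(\delta e^{-c|\xi|})$.

Let $\chi_1$ be a cutoff supported in $|x|<d$ and equal to $1$ for $|x|\le d/2$. Multiply the decaying terms $\theta-\mathbf 1_{\xi>0}$, $b_1$ and $Z-\theta\Pi$ by $\chi_1$, at an exponentially small cost. Call the result $U^a$, and put $\zeta=\chi_1Q'(\xi)$.

**Norms.** For $V=(\phi,\psi)\in H^1\times H^1$, define

$$
\|V\|^2=\int\delta^2|\phi'|^2+m|\phi|^2+|\psi'|^2+|\psi|^2,\qquad m=\delta+\min\{1,(x_f-x)_+^2\}.
$$

Let $\|\cdot\|_*$ be the dual norm. Then

$$
\|V\|_{L^2}\le C\delta^{-1/2}\|V\|,\qquad\|V\|_\infty\le C\delta^{-3/4}\|V\|,\qquad\|F\|_*\le C\delta^{-1/2}\|F\|_{L^2}.\tag{11}
$$

In particular, a term bounded pointwise by $|V||\tilde V|$ has dual norm at most $C\delta^{-7/4}\|V\|\|\tilde V\|$.

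The main term of (8) has $H^{-1}(dx)$ norm at most $C\varepsilon\delta^{7/4}$. The layer remainder in the second equation has $L^1$ norm $O(\delta^2)$. Thus

$$
\mathcal F(U^a)=\frac{\delta\tau J}{I}(\zeta,0)+\mathcal E,\qquad\|\mathcal E\|_*\le C\varepsilon\delta^{7/4}+C_\varepsilon\delta^2,\qquad\mathcal E_1=O(\delta^2e^{-c|\xi|}).\tag{12}
$$

### B. A uniform linear estimate

The operator $\mathcal L$ is a uniformly bounded perturbation of a nonpositive self-adjoint operator. So its eigenvalues with $\operatorname{Re}\lambda\ge0$ satisfy $|\lambda|\le\Lambda$, with $\Lambda$ independent of $\delta$. By Sec. III B, $\lambda-\mathcal L$ is Fredholm of index zero for $\operatorname{Re}\lambda\ge0$.

**Lemma 3.** *There is $\varepsilon_0>0$, independent of $\varepsilon$, with the following property. Let $\mathcal L$ be the linearization at any $U$ with $\|U-U^a\|\le\varepsilon_0\delta^{7/4}$. For $\operatorname{Re}\lambda\ge0$ and $|\lambda|\le\Lambda$, the problem*

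$$
(\lambda-\mathcal L)V=F+\sigma(\zeta,0),\qquad\int\phi\zeta=0\tag{13}
$$

*has a unique solution $(V,\sigma)$. It satisfies*

$$
\|V\|\le C\|F\|_*,\qquad\sigma=-\frac JI\psi(0)-\frac{\langle F_1,\zeta\rangle}{\int\zeta^2}+O(\delta^{1/2})\|V\| .\tag{14}
$$

*In particular, $|\sigma|\le C\delta^{-1/2}\|F\|_*$. The same holds with a Dirichlet condition at $-\ell$.*

*Proof.* By the Fredholm property, it suffices to prove (14). By (11), replacing $U^a$ by $U$ changes $F$ by at most $C\varepsilon_0\|V\|$ in dual norm, and changes $\sigma$ by $O(\delta^{1/2})\|V\|$. So we take $U=U^a$.

Let $\Omega(x)$ equal a constant $\Omega_0\ge1$ for $x\le d$, equal $wh'(b)/f_w$ for $x\ge2d$, and be linear in between. By Lemma 1 it is positive, and it is Lipschitz uniformly in $\delta$. Test (13) with $(\Omega\bar\phi,\bar\psi)$ and take real parts. The term with $\sigma$ vanishes, and the coupling terms cancel for $x\ge2d$. Hence

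$$
\int\Omega\big(\delta^2|\phi'|^2-f_b|\phi|^2\big)+\int\big(|\psi'|^2+h|\psi|^2\big)\le\int_{x<2d}|\Omega f_w-wh'||\phi||\psi|+\mathrm{Err}.\tag{15}
$$

Here and below, $\mathrm{Err}$ denotes a quantity bounded by $C\|F\|_*\|V\|+C\delta^{1/2}\|V\|^2$.

*Layer and bare soil.* The top eigenvalue of $L_Q$ is $0$. It is simple and isolated, with eigenfunction $Q'$. The function $\chi_1\phi$ is orthogonal to $Q'$, and $f_b=f_b(Q,w_M)+O(d+\delta)$ on its support. For $x<-d/2$ and for $d/2<x<2d$ we have $-f_b\ge c$; on the left this uses $p<n$. Localizing with a partition $\chi_1^2+\chi_2^2=1$ gives

$$
\int_{x<d}\big(\delta^2|\phi'|^2-f_b|\phi|^2\big)\ge c\int_{x<d}\big(\delta^2|\phi'|^2+|\phi|^2\big)-\mathrm{Err},
$$

with $c$ independent of $d$, for $d$ small.

*Turning point.* For $x>d$ we have $-f_b=-bwg'(b)+O_\varepsilon(\delta^2)$. For $|X|\le3R$, this equals $2k\delta B_R+O_\varepsilon(\delta^2)$. Lemma 2 and the form of $b_0$ give both $-f_b\ge-1.85k\delta$ and $-f_b\ge cm-C\delta$. A convex combination, with a smaller $c$, yields

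$$
-f_b\ge cm-1.9\,k\delta\,\mathbf 1_{x>x_f-d}\qquad(x>d).
$$

To absorb the negative part, let $\chi$ be a cutoff equal to $1$ for $x>x_f-d$ and to $0$ for $x<x_f-2d$. The second equation of (13) is $wh'\phi=\psi''-(h+\lambda)\psi+F_2$. Testing it with $\delta\chi^2\bar\phi$ gives

$$
\delta\int\chi^2wh'|\phi|^2\le\delta\int\chi^2|\psi'||\phi'|+\mathrm{Err}.
$$

On the support of $\chi$, we have $wh'=A_3+O(d)$ and $\Omega=A_3/A_1+O(d)$. By Young's inequality,

$$
\int\chi^2\big(\Omega\delta^2|\phi'|^2+|\psi'|^2\big)\ge2k\delta\,(1-Cd)\int\chi^2\Omega|\phi|^2-\mathrm{Err}.
$$

For small $d$, a fraction $0.97$ of these gradient terms absorbs the negative part. The left side of (15) therefore controls $\|V\|^2$ up to $\mathrm{Err}$, with an extra factor $\Omega_0$ on the $\phi$ terms for $x<d$.

*Remaining coupling.* For $x<-d$ we have $f_w=0$, so Young's inequality absorbs the coupling once $\Omega_0$ is large. This choice is independent of $d$. On $(-d,2d)$, the coupling is at most $C\Omega_0\sqrt d\,\|\phi\|_{L^2(-d,2d)}\|\psi\|_\infty$, which is absorbed once $d$ is small. This proves the first part of (14).

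Finally, test the first equation of (13) with $\zeta$. We have

$$
\|\delta^2\zeta''+f_b\zeta\|_{L^2}=O(\delta^{3/2}),\qquad\int f_w\psi\zeta=\delta J\psi(0)+O(\delta^{3/2})\|V\|,
$$

and $\int\zeta^2=\delta I$ up to an exponentially small error. This gives the formula for $\sigma$. The last bound follows from $\|(\zeta,0)\|=O(\delta^{1/2})$. ∎

### C. Existence of fronts and gaps

We solve $\mathcal F(U^a+V)=\tilde\sigma(\zeta,0)$ with $\int\phi\zeta=0$. This is (13) at $U^a$, with $\lambda=0$, $\sigma=\delta\tau J/I-\tilde\sigma$, and $F$ equal to $\mathcal E$ plus the nonlinear terms.

Fix $\varepsilon$ small. By (11), (12) and Lemma 3, the problem is a contraction on a ball $\|V\|\le C\varepsilon\delta^{7/4}$ with $C\varepsilon<\varepsilon_0$. From now on, constants may depend on $\varepsilon$. Formula (14) gives

$$
\tilde\sigma=\delta\tau J/I+O(\delta^{7/4}).
$$

The fixed point is continuous in $\tau$; for a gap, first translate the Neumann end to a fixed position. The values of $\tilde\sigma$ at $\tau=\pm\delta^{1/2}$ have opposite signs. So $\tilde\sigma=0$ for some $\tau$, and $U=U^a+V$ is an exact steady state.

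Since $\|V\|_\infty=O(\delta)$, we have $w>0$ everywhere, and $b>0$ for $\xi\ge-\xi_0$ with any fixed $\xi_0$. For $\xi<-\xi_0$ and $\xi_0$ large, $\delta^2b''=(1-wg(b))b$ has a positive coefficient. The maximum principle gives $b>0$ there too.

### D. Stability and transversality

We have $|b_R'|\le Cm^{1/2}$, with $b_R'=0$ for $X\ge3R$, and $\|\phi'\|_{L^2}=O(\delta^{3/4})$ for the correction just found. Hence (10) gives

$$
U_x=\delta^{-1}(\zeta,0)+G,\qquad\|G\|_*\le C,\qquad\int b_x\zeta=I+o(1).\tag{16}
$$

Every eigenfunction can thus be written as $aU_x+V$ with $\int\phi\zeta=0$.

**Fronts, and odd perturbations of gaps.** Here $U_x$ satisfies the boundary conditions and $\mathcal LU_x=0$. An eigenvalue with $\operatorname{Re}\lambda\ge0$ gives (13) with $F=-\lambda aG$ and $\sigma=-\lambda a/\delta$. Lemma 3 yields

$$
|\lambda a|/\delta\le C\delta^{-1/2}|\lambda a| .
$$

So $\lambda a=0$ and $V=0$, and the only such eigenfunction is $U_x$.

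A generalized eigenfunction would solve (13) with $\lambda=0$, $F=G$ and $\sigma=1/\delta$, which Lemma 3 also excludes. This proves (b).

**A limit problem.** Two further sign computations use the following observation. Suppose that, along a sequence $\delta\to0$, the pairs $(\phi,\psi)$ solve the differential equation in (13). Assume that their norms are bounded on bounded intervals, that $\lambda\to0$, that $\sigma$ is bounded, and that $F\to(0,F^0)$ weakly.

Along a subsequence, $\psi$ converges locally uniformly and $\phi$ converges weakly in $L^2_{\rm loc}(x<x_f)$. In the limit, the first equation gives $\phi=0$ for $x<0$ and $\phi=\psi/W'(b_0)$ on $(0,x_f)$. The second equation holds across $x=0$, because $\phi$ is bounded in $L^2$ there. Thus

$$
-\psi''+q\psi=F^0\quad(x<x_f),\qquad\psi(x_f)=0,\tag{17}
$$

with $q=n$ for $x<0$ and $q=H'(b_0)/W'(b_0)>0$ on $(0,x_f)$. The boundary condition holds because the bound on $\int m|\phi|^2$ makes $|\psi|^2/(x_f-x)^2$ integrable near $x_f$.

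**Even perturbations of gaps.** In the weak Neumann formulation, $\mathcal LU_x=F^\ell$ is a point mass at $-\ell$ with coefficient $(\delta^2b_{xx},w_{xx})(-\ell)$. The first entry is $O(\delta)$, and the second has a negative limit.

Suppose that there are eigenvalues with $\operatorname{Re}\lambda\ge0$ along a sequence $\delta\to0$. Lemma 3 excludes $a=0$, so take $a=1$. Then (13) holds with $F=F^\ell-\lambda G$ and $\sigma=-\lambda/\delta$. By (14), $\|V\|\le C$, $\lambda=O(\delta)$ and

$$
\lambda/\delta=(J/I)\psi(0)+o(1).
$$

In (17), $F^0$ is a negative point mass at $-\ell$. The maximum principle shows that the limit of $\psi(0)$ is real and negative, a contradiction. This proves (a).

**Transversality of the front.** Let $\Psi^\dagger=(\phi^\dagger,\psi^\dagger)$ span the kernel of the adjoint of $\mathcal L$. Put $M_p=\int\psi^\dagger$ and $M_x=\int\Psi^\dagger\cdot U_x$. Since the eigenvalue $0$ is simple, $M_x\ne0$. We claim that

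$$
M_p/M_x>0 .\tag{18}
$$

Choose a smooth $V_0$ that vanishes for $|x|<d$, equals $(0,1/n)$ for $x<-2d$, and equals $\partial_p(b_u,W(b_u))$ for $x>2d$. It is bounded uniformly in $\delta$, because $A_3>0$.

Let $F=(0,1)+\mathcal LV_0$. Its first component vanishes on the support of $\zeta$. For $x<-2d$ it is $O(|b|)$, and for $x>2d$ it is bounded by a multiple of the distance from $U$ to UV. In the latter region that distance is $O(m)$ on a bounded interval, plus the correction of Sec. IV C. Hence $\|F\|_*\le C$.

Solve (13) with this $F$ and $\lambda=0$. Then

$$
-\mathcal L(V_0+V)=(0,1)+\sigma(\zeta,0).
$$

The second component of $V_0+V$ converges to a bounded solution of (17) with $F^0=1$, which is positive for $x<x_f$. So $\sigma<0$ by (14).

Similarly, the solution of $-\mathcal LV=U_x+\sigma'(\zeta,0)$ has $\sigma'=-1/\delta+O(\delta^{-1/2})<0$. Pairing both equations with $\Psi^\dagger$ gives $M_p/M_x=\sigma/\sigma'>0$.

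### E. Collapsed snaking of spots

Now fix $\delta$. The expansion (7) follows the mechanism of [3], by Lin's method [20]. We include the argument because we need derivative bounds and stability.

**Setting.** Write the steady equation for $z=(b,w,b',w')$, and put $\mu=p-p_M$. The parameter enters through an additive term $\mu e_4$, with $e_4$ a constant vector. Let $\mathcal R$ be the reverser that changes the signs of $b'$ and $w'$.

Let $z_u$ be UV at $p_M$. Let $\mathsf A$ be its Jacobian, with spectral projections $P^s,P^u$. Denote the front by $z_*$, and the bounded solution of the adjoint variational equation by $\hat z$. All eigenvalues of $\mathsf A$ have real part $\pm\kappa$. Hence, as $x\to\infty$,

$$
z_*=z_u+e^{\mathsf Ax}z_0+O(e^{-2\kappa x}),\qquad\hat z=e^{-\mathsf A^Tx}\hat z_0+O(e^{-2\kappa x}).
$$

Here $z_0\ne0$ lies in the stable subspace, and $\hat z_0\ne0$ annihilates that subspace. By (18), $M:=\int\langle\hat z,e_4\rangle\ne0$.

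**The branch.** Write $L=L_0+s$, with $L_0$ large and $s$ complex and small. We seek $z=z_*+v$, bounded on $(-\infty,L_0]$, with $\langle v(0),z_*'(0)\rangle=0$. We require the flow over time $s$ to carry $z(L_0)$ into $\operatorname{Fix}\mathcal R$. With $y=z(L_0)-z_u$, this condition reads

$$
P^uy=\mathcal Re^{2\mathsf As}P^sy+O(|y|^2+|\mu|).\tag{19}
$$

The variational equation has exponential dichotomies on both half-lines, with rate $\kappa$ on the right. Its bounded solutions are the multiples of $z_*'$, and $M\ne0$. So the linearized boundary value problem is uniquely solvable for $(v,\mu)$. By variation of constants, its inverse is bounded, uniformly in $L_0$ and $s$, in the norm

$$
\sup_xe^{\kappa'(L_0-x_+)}|v(x)|+e^{\kappa'L_0}|\mu|,\qquad\kappa'=3\kappa/4,
$$

with the same weight on the forcing.

The contraction principle gives a locally unique solution, analytic in $s$, of norm $O(e^{-\kappa L_0})$. The stable part of the variation of constants formula also gives $P^sv(L_0)=O(e^{-(\kappa+\kappa')L_0})$.

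Now integrate $\frac d{dx}\langle\hat z,v\rangle$ over $(-\infty,L_0]$. The quadratic terms contribute $O(e^{-3\kappa L_0})$, because $2\kappa'>\kappa$. Using (19) and $\mathcal R\mathsf A=-\mathsf A\mathcal R$, we obtain

$$
M\mu=\langle\hat z_0,\mathcal Re^{2\mathsf AL}z_0\rangle+O(e^{-(2\kappa+\kappa')L_0}).
$$

The functional $\langle\hat z_0,\mathcal R\,\cdot\,\rangle$ is nonzero on the stable plane, where $e^{2\mathsf AL}$ acts as a damped rotation. This is (7), with $C_0>0$. Cauchy's estimates in $s$ justify differentiating it. Reflection at $x=L$ gives the spot, which is positive by the argument of Sec. IV C.

**Stability.** The spectral problem splits into Neumann and Dirichlet problems on $x\le L$. Take $c>0$ so small that $0$ is the only spectrum of the front in $\operatorname{Re}\lambda\ge-c$. Large $|\lambda|$ are excluded as in Sec. IV B.

For the remaining $\lambda$, neither boundary plane meets the unstable subspace at UV nontrivially, since by reflection a vector in the intersection would also be stable. When transported back from $x=L$, each plane therefore converges to the space of solutions of the front's eigenvalue problem that decay at $+\infty$. The convergence is uniform and analytic in $\lambda$.

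By Rouché's theorem for the Evans function, as in [21], each problem has exactly one eigenvalue in $\operatorname{Re}\lambda\ge-c$. It is simple and tends to zero. Its adjoint eigenfunction converges to $\Psi^\dagger$ with a uniform exponential bound.

The Dirichlet eigenvalue is $0$, by translation. The Neumann eigenvalue $\lambda_L$ is real. Differentiate the branch with respect to $L$, keeping the centre of the spot fixed. The derivative $\dot U$ satisfies the Neumann condition and

$$
\mathcal L\dot U=-p'(L)\,(0,1).
$$

By Cauchy's estimates, $\dot U$ equals the translate of $U_x$ up to a uniform error $O(e^{-\kappa L})$. Pairing with the adjoint eigenfunction gives

$$
\lambda_L=-\big(M_p/M_x+o(1)\big)\,p'(L).
$$

With (18), this proves (c). ∎

## V. Discussion and conclusions

The collapsed snaking and alternating stability computed in [7] hold as a theorem for small $\delta$, for all $\alpha>0$, $\rho\ge0$ and $\eta\ge3$. This includes the values of $(\alpha,\rho,\eta)$ used there. The theorem also covers any $\eta>1/2$ for which the explicit inequality $n_b<n_*$ holds.

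The passage from gaps to spots is organized by the point $(p_0(n_*),n_*)$, where $\alpha/n_*$ solves a quadratic equation. For $n<n_*$, stable gaps exist within $O(\delta)$ of the Turing line. At $n_*$ they open into a pair of Maxwell fronts, whose tails lock the spots.

As $\delta\to0$, the ratio between successive folds tends to

$$
\exp\Big(-\pi\sqrt{\tfrac{1+\nu}{1-\nu}}\Big).
$$

It depends on the ecological parameters only through $\nu$. Near the turning point, UV can be both stable and a saddle-focus only for $|\nu|\le1+o(1)$. The theorem covers three quarters of this range, including values $\nu<0$ at which UV lies on the self-activating side of the turning point.

The result does not cover everything computed in [7]. We do not estimate how small $\delta$ must be, so nothing is claimed at $\delta=0.36$. We do not follow the front into $-1<\nu<-1/2$, where we expect it to fold. The standard snaking of multiple gaps, the isolas, the connection of the spot branch to the transcritical point, and the Turing–Hopf states are not treated.

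## References

1. E. Knobloch, Annu. Rev. Condens. Matter Phys. **6**, 325 (2015).
2. P. D. Woods and A. R. Champneys, Physica D **129**, 147 (1999).
3. J. Knobloch and T. Wagenknecht, Physica D **206**, 82 (2005).
4. Y. R. Zelnik, P. Gandhi, E. Knobloch and E. Meron, Chaos **28**, 033609 (2018).
5. P. Parra-Rivas and C. Fernandez-Oto, Phys. Rev. E **101**, 052214 (2020).
6. P. Parra-Rivas, A. R. Champneys, F. Al Saadi, D. Gomila and E. Knobloch, arXiv:2208.04009.
7. F. Al Saadi and P. Parra-Rivas, arXiv:2211.12263.
8. E. Gilad, J. von Hardenberg, A. Provenzale, M. Shachak and E. Meron, Phys. Rev. Lett. **93**, 098105 (2004).
9. Y. R. Zelnik, E. Meron and G. Bel, Proc. Natl. Acad. Sci. USA **112**, 12327 (2015).
10. J. B. van den Berg, G. W. Duchesne and J.-P. Lessard, arXiv:2507.16798.
11. O. Jaïbi, A. Doelman, M. Chirilus-Bruckner and E. Meron, arXiv:2001.11804.
12. E. Byrnes, P. Carter, A. Doelman and L. Liu, arXiv:2208.13167.
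13. P. Carter, A. Doelman, K. Lilly, E. Obermayer and S. Rao, arXiv:2207.05128.
14. T. Vo, A. Doelman and T. J. Kaper, arXiv:2409.02400.
15. R. Jencks, T. J. Kaper and T. Vo, arXiv:2609.08969.
16. Y. Nishiura and H. Fujii, SIAM J. Math. Anal. **18**, 1726 (1987).
17. J. K. Hale and K. Sakamoto, Japan J. Appl. Math. **5**, 367 (1988).
18. E. Yanagida, J. Dynam. Differential Equations **14**, 189 (2002).
19. D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Ch. 5.
20. X.-B. Lin, Proc. Roy. Soc. Edinburgh A **116**, 295 (1990).
21. B. Sandstede and A. Scheel, Physica D **145**, 233 (2000).
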